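# Wavelet representation of singular integrals from estimates at equal scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio, Wick and Williams proved that a Calderón–Zygmund form of smoothness $k+\delta$ is one wavelet form plus finitely many paraproducts. We give a short, self-contained proof for all $k$. The hypotheses on the kernel are used once, to estimate the form on two bumps of the same size. The rest follows from a partition of unity and Taylor's formula, and no smoothness is lost when $\delta<1$. We also show that their bi-parameter theorem needs an additional hypothesis, and we obtain a corrected version by applying the one-parameter argument twice.

## 1. Introduction

### Known proofs

The representation theorem is due to Di Plinio, Wick and Williams [DWW, §4]. Their proof expands both arguments of the form in wavelets and corrects the wavelets by polynomials built from an Alpert system. It estimates the resulting matrix in three regions of position and scale. An averaging lemma then reassembles the rows of the matrix into wavelets. A second averaging argument, based on almost orthogonality, identifies the paraproducts. The same scheme underlies the extensions [DGW1, DGW2, DGW3], and the resolution of [DGW2] is the one used in the recent paper [DP].

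A second proof can be assembled from classical results. One subtracts the paraproducts, as David and Journé did [DJ], and proves that they are weakly bounded operators with smooth kernels. One then applies the theorem of Meyer and of Frazier, Torres and Weiss that cancellative singular integrals map atoms to molecules [Me, FTW, To]. Recent Banach-valued and multi-parameter versions of that theorem are in [HLYY, BCHYY]. This route places the difficulty in the molecular theorem. Its classical proof first establishes a pointwise formula for the image of a test function, valid on the support of that function, and then estimates derivatives and differences of the image.

### What is new

We replace the class of singular integrals by the class of forms satisfying a single inequality, (4) below, for bumps *of equal size*. Singular integrals and paraproducts both satisfy it for elementary reasons, and it is enough to produce the wavelets. This has three consequences.

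1. **A simpler proof of the full theorem.** Compared with [DWW], there is no double wavelet expansion, no corrected wavelet, no almost-orthogonality lemma and no averaging lemma. Compared with the classical route, there is no pointwise formula for the operator and no kernel estimate for the paraproducts. We quote no theorem about singular integrals, $L^2$ bounds, Carleson measures or BMO. The whole proof is Section 3.

2. **The endpoint.** The wavelets have smoothness $k+\varepsilon$ whenever $0<\varepsilon\le\delta$ and $\varepsilon<1$. The statement in [DWW] requires $\varepsilon<\delta$.

3. **Two parameters.** The proof applies unchanged to Banach-valued forms, so it can be iterated. Section 4 gives a counterexample to the bi-parameter theorem as stated in [DWW, §6] and proves a corrected version.

The individual devices are classical. Subtracting a Taylor polynomial comes from [Me, FTW]. Working at equal scales is in the spirit of the non-standard form of Beylkin, Coifman and Rokhlin [BCR], which Lau and Yan [LY] applied to smoothness spaces. Treating one parameter as a Banach space of values is Journé's idea [J]. Successive subtraction of bi-parameter paraproducts of order zero appears in [SW].

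## 2. The theorem

Fix integers $0\le k<D$ and a number $0<\delta\le1$. Let $\mathcal D=C_c^\infty(\mathbb R^d)$, and let $\mathcal D_0$ be the subspace of functions whose moments of order at most $D$ vanish. Write $\langle f,g\rangle=\int fg$ and $\langle x\rangle=\max(1,|x|)$. For $z=(x,s)\in\mathbb R^d\times(0,\infty)$ put
$$
f_z=f_{x,s}=s^{-d}f\Big(\frac{\cdot-x}{s}\Big),\qquad f_s=f_{0,s},\qquad d\mu(z)=\frac{dx\,ds}{s}.
$$

**Wavelets.** As in [DWW], let $\varphi=\Delta^{4D}\Phi\in\mathcal D_0$, where $\Phi\in\mathcal D$ is real, radial and supported in the unit ball. It is normalized so that
$$
\int_0^\infty\widehat\varphi(s\xi)^2\,\frac{ds}s=1\quad(\xi\ne0),\qquad\text{where }\ \widehat\varphi(\xi)=\int\varphi(y)e^{-iy\cdot\xi}\,dy .
$$
Let $\partial^{-\gamma}$ be the Fourier multiplier $(i\xi)^\gamma|\xi|^{-2|\gamma|}$, and set $\varphi_{\gamma,z}=s^{-|\gamma|}\partial^{-\gamma}\varphi_z$.

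The class $\Psi_z^{k,\varepsilon;1}$ consists of the functions $u_z$ for which $u\in C^k$ and, for all $|\alpha|\le k$,
$$
\sup_y\,\langle y\rangle^{d+k+\varepsilon}|\partial^\alpha u(y)|
+\sup_{y,\ 0<|h|\le1}\langle y\rangle^{d+k+\varepsilon}\frac{|\partial^\alpha u(y+h)-\partial^\alpha u(y)|}{|h|^\varepsilon}\le1 .
$$
Its subclass $\Psi_z^{k,\varepsilon;0}$ consists of the functions whose moments of order at most $k$ vanish.

**Paraproducts.** For each $|\gamma|\le k$, fix any measurable family $\vartheta_{\gamma,z}\in C_0\Psi_z^{D,1;1}$ such that
$$
\langle y^\alpha,\vartheta_{\gamma,z}\rangle=s^{|\gamma|}\delta_{\alpha\gamma}\qquad(|\alpha|\le|\gamma|).\tag{1}
$$
For example, one can rescale a single test function with the appropriate moments. For a bounded measurable function $c$, define
$$
\Pi_\gamma[c](f,g)=\int c(z)\,\langle f,\vartheta_{\gamma,z}\rangle\langle\varphi_z,g\rangle\,d\mu(z).\tag{2}
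$$
The paraproduct $\Pi_{b,\gamma}$ with symbol $b\in\mathrm{BMO}$ is the case $c(z)=\langle b,\varphi_{\gamma,z}\rangle$.

**Hypotheses.** Let $\Lambda$ be a continuous bilinear form on the Schwartz space $\mathcal S(\mathbb R^d)$. For a polynomial $p$ of degree at most $k$ and $\psi\in\mathcal D_0$, set
$$
\Lambda(p,\psi)=\lim_{R\to\infty}\Lambda\big(p\,\eta(\cdot/R),\psi\big),
$$
where $\eta\in\mathcal D$ equals $1$ near $0$. Define $\Lambda(\psi,p)$ in the same way. The existence of all such limits is part of the proof.

**(W)** We have $|\Lambda(f,g)|\le s^{-d}$ whenever $f,g\in\mathcal D\cap\Psi_{(x,s)}^{0,\delta;1}$ are supported in $B(x,s)$.

**(K)** For $f,g\in\mathcal D$ with disjoint supports, $\Lambda(f,g)=\iint K(u,v)f(v)g(u)\,du\,dv$. The kernel is $C^k$ off the diagonal and satisfies $|K(u,v)|\le|u-v|^{-d}$. For $|h|\le|u-v|/2$,
$$
|\nabla_u^kK(u+h,v)-\nabla_u^kK(u,v)|+|\nabla_v^kK(u,v+h)-\nabla_v^kK(u,v)|\le\frac{|h|^\delta}{|u-v|^{d+k+\delta}} .
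$$

**(P)** Put $\Lambda_{-1}=\Lambda$. Successively for $j=0,\dots,k$, and for each $|\gamma|=j$, there are $b_\gamma,b_\gamma^\star\in\mathrm{BMO}$ such that
$$
\Lambda_{j-1}(y^\gamma,\psi)=\langle b_\gamma,\partial^{-\gamma}\psi\rangle,\qquad
\Lambda_{j-1}(\psi,y^\gamma)=\langle b^\star_\gamma,\partial^{-\gamma}\psi\rangle\qquad(\psi\in\mathcal D_0).
$$
The next form is then defined by
$$
\Lambda_j(f,g)=\Lambda_{j-1}(f,g)-\sum_{|\gamma|=j}\big[\Pi_{b_\gamma,\gamma}(f,g)+\Pi_{b_\gamma^\star,\gamma}(g,f)\big].
$$

These conditions hold for every normalized $(k,\delta)$-Calderón–Zygmund form of [DWW].

**Theorem 1.** *Assume (W), (K) and (P). Let $0<\varepsilon\le\delta$ with $\varepsilon<1$. There are functions $\upsilon_z\in C\Psi_z^{k,\varepsilon;0}$ such that, for all $f,g\in\mathcal S(\mathbb R^d)$,*
$$
\Lambda(f,g)=\int\langle f,\varphi_z\rangle\langle\upsilon_z,g\rangle\,d\mu(z)+\sum_{|\gamma|\le k}\big[\Pi_{b_\gamma,\gamma}(f,g)+\Pi_{b_\gamma^\star,\gamma}(g,f)\big].\tag{3}
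$$
*All the integrals converge absolutely. The constant $C$ depends only on $d,k,\delta,\varepsilon$ and the fixed data $D,\varphi,C_0$.*

Two conventions deserve mention. The definition of $\Psi$ in [DWW] is written for Schwartz functions, but the wavelets constructed there have finite smoothness and decay. We use $C^k$ functions, as does [DGW1]. Also, the definition of the symbols in [DWW] carries a factor $(-1)^j$. We omit it, as does the proof in [DWW, §4.3].

## 3. Proof of Theorem 1

Put $\nu=k+\varepsilon$, so that $k<\nu<k+1$.

### 3.1. The estimate at equal scales

Let $Q=[-2,2]^d$. A *bump at $(x,t)$* is a function $f_{x,t}$, where $f\in\mathcal D$ is supported in $Q$ and $|\partial^\alpha f|\le1$ for $|\alpha|\le D$. Every test function is a multiple of a bump.

Call a bilinear form $\Lambda$ on $\mathcal D\times\mathcal D$ *localized* if there is a constant $A$ such that, for all bumps $a$ at $(x,t)$ and $a'$ at $(y,t)$,
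$$
|\Lambda(a,a')|\le A\,t^{-d}\Big\langle\frac{x-y}t\Big\rangle^{-d-m},\qquad
m=\begin{cases}\nu&\text{if }a\in\mathcal D_0\text{ or }a'\in\mathcal D_0,\\0&\text{otherwise.}\end{cases}\tag{4}
$$
Let $\|\Lambda\|$ be the least such $A$. This norm is invariant under transposition and under the rescaling $\Lambda\mapsto\big((f,g)\mapsto s^d\Lambda(f_z,g_z)\big)$.

**Lemma 1.** *Conditions (W) and (K) imply $\|\Lambda\|\lesssim1$.*

*Proof.* Rescale so that $t=1$. If $|x-y|\le10\sqrt d$, apply (W) on $B(x,13\sqrt d)$. Otherwise the supports are disjoint, and the size of $K$ gives the bound $C|x-y|^{-d}$. If moreover $a'\in\mathcal D_0$, first subtract from $K(\cdot,v)$ its Taylor polynomial of degree $k$ at $y$. By (K), the remainder is $O(|x-y|^{-d-k-\delta})$ on the supports. The case $a\in\mathcal D_0$ is symmetric. ∎

We will not use (W) or (K) again.

To apply (4) to other functions, cut them into bumps. Fix $\chi\in\mathcal D$, supported in $Q$, with $\sum_{n\in\mathbb Z^d}\chi(\cdot-n)=1$. Given a bump $a$ at $(x,t)$, put
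$$
\chi^{(n)}=\chi\Big(\frac{\cdot-x}t-n\Big),\qquad [f]_n=\max_{|\alpha|\le D}\ \sup_{x+t(n+Q)}t^{|\alpha|}|\partial^\alpha f| .
$$
Then $f\chi^{(n)}$ is $Ct^d[f]_n$ times a bump at $(x+tn,t)$. Hence, for $f\in\mathcal D$,
$$
|\Lambda(f,a)|\le\sum_n|\Lambda(f\chi^{(n)},a)|\lesssim\|\Lambda\|\sum_n\langle n\rangle^{-d-m}[f]_n,\tag{5}
$$
where $m=\nu$ if $a\in\mathcal D_0$ and $m=0$ otherwise.

In particular, a localized form is a distribution in each argument. It therefore commutes with differentiation in a parameter and with integration over a compact set of parameters.

Now let $a\in\mathcal D_0$, and let $f$ be a test function plus a polynomial of degree at most $k$. For $R\ge t$ we have $[f\eta(\cdot/R)]_n\lesssim[f]_n=O(\langle n\rangle^k)$. Since $\nu>k$, dominated convergence gives
$$
\lim_{R\to\infty}\Lambda\big(f\eta(\cdot/R),a\big)=\sum_n\Lambda(f\chi^{(n)},a).\tag{6}
$$
So $\Lambda(f,a)$ exists, is independent of the cutoff and its centre, and still satisfies (5).

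For $0\le j\le k$, let $\mathcal L_j$ be the space of localized forms such that
$$
\Lambda(p,\psi)=\Lambda(\psi,p)=0\qquad\text{whenever }\deg p\le j\text{ and }\psi\in\mathcal D_0 .
$$
Let $\mathcal L=\mathcal L_{-1}$ be the space of all localized forms.

### 3.2. The reproducing formula

Define
$$
\rho=\int_1^\infty\varphi_s*\varphi_s\,\frac{ds}s,\qquad\text{so that}\qquad\rho_r=\int_r^\infty\varphi_s*\varphi_s\,\frac{ds}s .
$$
The integral converges uniformly with all its derivatives, so $\rho$ is smooth. By the normalization of $\widehat\varphi$, the functions $\rho_r$ tend to the Dirac mass in $\mathcal S'$ as $r\to0$. For $r<1$ they agree with $\rho$ on $\{|y|>2\}$. Hence $\rho$ is supported in $Q$ and $\int\rho=1$. For $f\in\mathcal D$, put
$$
f^R:=\int_{1/R<s<R}\langle f,\varphi_z\rangle\varphi_z\,d\mu(z)=f*\rho_{1/R}-f*\rho_R .\tag{7}
$$

**Lemma 2.** *If $\Lambda\in\mathcal L$ and $f,g\in\mathcal D$, then*
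$$
\Lambda(f,g)=\lim_{R\to\infty}\int_{1/R<s<R}\langle f,\varphi_z\rangle\,\Lambda(\varphi_z,g)\,d\mu(z).
$$

*Proof.* The integral equals $\Lambda(f^R,g)$, and $f*\rho_{1/R}\to f$ in $\mathcal D$. The function $f*\rho_R$ is $O(R^{-d})$ in $C^D$ and is supported in a ball of radius $O(R)$. By (5), $\Lambda(f*\rho_R,g)=O(R^{-d}\log R)$. ∎

### 3.3. Removing the paraproducts

**Lemma 3.** *We have $\|\Pi_\gamma[c]\|\lesssim\|c\|_\infty$. Formula (2) remains valid when one argument is a polynomial of degree at most $k$ and the other lies in $\mathcal D_0$.*

*Proof.* We prove the bound (4) for
$$
J=\int|\langle a,\vartheta_{\gamma,z}\rangle|\,|\langle\varphi_z,a'\rangle|\,d\mu(z).
$$
We use only the membership $\vartheta_{\gamma,z}\in C_0\Psi_z^{D,1;1}$. So we may rescale and take $a$ at $(0,1)$ and $a'$ at $(y,1)$.

The integrand vanishes unless $|x-y|\lesssim1+s$. On that set, with $M=d+D+1$,
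$$
\begin{aligned}
|\langle a,\vartheta_{\gamma,z}\rangle|&\lesssim\langle y\rangle^{-M},&|\langle\varphi_z,a'\rangle|&\lesssim s&&(s\le1),\\
|\langle a,\vartheta_{\gamma,z}\rangle|&\lesssim s^{-d}\langle y/s\rangle^{-M},\qquad&|\langle\varphi_z,a'\rangle|&\lesssim s^{-d}\quad&&(s\ge1).
\end{aligned}
$$
The bound $s$ uses $\int\varphi=0$. The other three are size estimates.

If $a$ or $a'$ lies in $\mathcal D_0$, subtract a Taylor polynomial of degree $k$ from the function paired with it. For $s\ge1$ this gains a factor $s^{-k-1}\le s^{-\nu}$. Integrating in $x$ and using $0<d+m<M$, we obtain
$$
J\lesssim\langle y\rangle^{-M}+\int_1^\infty s^{-d-m}\langle y/s\rangle^{-M}\,\frac{ds}s\lesssim\langle y\rangle^{-d-m}.
$$

Because we have bounded $J$, the series (6) for $\Pi_\gamma[c]$ or its transpose converges with absolute values inside the integrals. By Fubini's theorem we may sum it under the integral sign. This gives the second assertion. ∎

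**Lemma 4.** *Let $0\le j\le k$ and $\Lambda\in\mathcal L_{j-1}$. For $|\gamma|=j$ put*
$$
c_\gamma(z)=s^{-j}\Lambda(y^\gamma,\varphi_z),\qquad c^\star_\gamma(z)=s^{-j}\Lambda(\varphi_z,y^\gamma),
$$
*and define*
$$
E_j\Lambda(f,g)=\sum_{|\gamma|=j}\big[\Pi_\gamma[c_\gamma](f,g)+\Pi_\gamma[c_\gamma^\star](g,f)\big].
$$
*Then $\|E_j\Lambda\|\lesssim\|\Lambda\|$ and $\Lambda-E_j\Lambda\in\mathcal L_j$.*

*Proof.* Let $a\in\mathcal D_0$ be a bump at $(x,t)$. Since $\Lambda\in\mathcal L_{j-1}$ and $[(y-x)^\gamma]_n\lesssim(t\langle n\rangle)^j$, estimate (5) gives
$$
|\Lambda(y^\gamma,a)|=|\Lambda((y-x)^\gamma,a)|\lesssim t^j\|\Lambda\|.\tag{8}
$$
Thus $c_\gamma$ is continuous and bounded by $C\|\Lambda\|$, and so is $c_\gamma^\star$ by symmetry. Lemma 3 gives the norm bound.

Let $\psi\in\mathcal D_0$. Both $\psi*\rho_{1/R}$ and $\psi*\rho_R$ lie in $\mathcal D_0$. The first tends to $\psi$ in $\mathcal D$. By Taylor's formula and the vanishing moments of $\psi$, the second is $O(R^{-k-1})$ times a bump at $(0,2R)$. So (7), (8), (1) and Lemma 3 give
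$$
\Lambda(y^\gamma,\psi)=\lim_{R\to\infty}\Lambda(y^\gamma,\psi^R)=\int s^jc_\gamma(z)\langle\varphi_z,\psi\rangle\,d\mu(z)=\Pi_\gamma[c_\gamma](y^\gamma,\psi).
$$
Now let $|\alpha|\le j$. By (1), $\Pi_\gamma[c_\gamma](y^\alpha,\psi)=0$ unless $\alpha=\gamma$. Also $\Pi_\gamma[c_\gamma^\star](\psi,y^\alpha)=0$, because $\langle\varphi_z,y^\alpha\rangle=0$. Hence $(\Lambda-E_j\Lambda)(y^\alpha,\psi)=0$. The transposed condition follows by symmetry. ∎

### 3.4. Constructing the wavelets

**Lemma 5.** *Let $\Lambda\in\mathcal L_k$. For every $z$ there is $\upsilon_z\in C\|\Lambda\|\Psi_z^{k,\varepsilon;0}$ such that $\Lambda(\varphi_z,g)=\langle\upsilon_z,g\rangle$ for all $g\in\mathcal D$.*

*Proof.* By rescaling, assume $z=(0,1)$ and $\|\Lambda\|\le1$. We claim that
$$
|\Lambda(\varphi,a)|\lesssim t^\nu\langle x\rangle^{-d-\nu}\qquad\text{for every bump }a\in\mathcal D_0\text{ at }(x,t)\text{ with }t\le1.\tag{9}
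$$

Suppose first that $|x|>10\sqrt d$. We have $[\varphi]_n\lesssim1$. Moreover $[\varphi]_n\ne0$ for only $O(t^{-d})$ indices, all of which satisfy $|n|\ge|x|/(2t)$. So (5) gives the bound $Ct^{-d}(t/|x|)^{d+\nu}$, which is (9).

Suppose next that $|x|\le10\sqrt d$. Let $p$ be the Taylor polynomial of $\varphi$ at $x$ of degree $k$. Then
$$
[\varphi-p]_n\lesssim\min\{(t\langle n\rangle)^{k+1},(t\langle n\rangle)^k\}.
$$
For $t\langle n\rangle\le1$ this is Taylor's formula. For $t\langle n\rangle>1$ it follows by bounding $\varphi$ and $p$ separately. Since $\Lambda(p,a)=0$, estimate (5) gives
$$
|\Lambda(\varphi,a)|\lesssim t^{k+1}\sum_{\langle n\rangle\le1/t}\langle n\rangle^{-d+1-\varepsilon}+t^k\sum_{\langle n\rangle>1/t}\langle n\rangle^{-d-\varepsilon}\lesssim t^{k+\varepsilon}.
$$
This proves (9).

The function $\beta=\rho_{1/2}-\rho=\int_{1/2}^1\varphi_s*\varphi_s\,ds/s$ lies in $\mathcal D_0$ and is supported in $Q$. Set
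$$
v_{-1}(x)=\Lambda(\varphi,\rho_{x,1}),\qquad v_j(x)=\Lambda(\varphi,\beta_{x,2^{-j}})\quad(j\ge0).
$$
Differentiate in $x$. For $j\ge0$ apply (9), and for $j=-1$ apply (4), recalling that $\varphi\in\mathcal D_0$. This gives
$$
|\partial^\alpha v_j(x)|\lesssim2^{j(|\alpha|-\nu)}\langle x\rangle^{-d-\nu}\qquad(|\alpha|\le k+1).
$$
Therefore $\upsilon=\sum_{j\ge-1}v_j$ converges in $C^k$, and $|\partial^\alpha\upsilon(x)|\lesssim\langle x\rangle^{-d-\nu}$ for $|\alpha|\le k$. For these $\alpha$ and for $|h|\le1$,
$$
|\partial^\alpha\upsilon(x+h)-\partial^\alpha\upsilon(x)|\lesssim\langle x\rangle^{-d-\nu}\sum_{j\ge-1}2^{-j\varepsilon}\min(1,2^j|h|)\lesssim\langle x\rangle^{-d-\nu}|h|^\varepsilon .
$$

The series defining $\upsilon$ telescopes. So for $g\in\mathcal D$,
$$
\langle\upsilon,g\rangle=\lim_{j\to\infty}\int\Lambda(\varphi,\rho_{x,2^{-j}})\,g(x)\,dx=\lim_{j\to\infty}\Lambda(\varphi,g*\rho_{2^{-j}})=\Lambda(\varphi,g).
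$$
Finally take $g=y^\alpha\eta(y/R)$ with $|\alpha|\le k$ and let $R\to\infty$. This gives $\langle\upsilon,y^\alpha\rangle=\Lambda(\varphi,y^\alpha)=0$. ∎

### 3.5. Conclusion

By Lemma 1, $\Lambda_{-1}\in\mathcal L_{-1}$. Suppose that $\Lambda_{j-1}\in\mathcal L_{j-1}$. Hypothesis (P) with $\psi=\varphi_z$ says that its coefficients in Lemma 4 are
$$
c_\gamma(z)=\langle b_\gamma,\varphi_{\gamma,z}\rangle,\qquad c_\gamma^\star(z)=\langle b^\star_\gamma,\varphi_{\gamma,z}\rangle .
$$
Hence $\Lambda_j=\Lambda_{j-1}-E_j\Lambda_{j-1}\in\mathcal L_j$. After $k+1$ steps we have $\Lambda_k\in\mathcal L_k$ and $\|\Lambda_k\|\lesssim1$. Lemmas 2 and 5, applied to $\Lambda_k$, give (3) for $f,g\in\mathcal D$, with the first integral taken as a limit of truncations.

It remains to check convergence. We have
$$
\int|\langle f,\varphi_{x,s}\rangle|\,dx\lesssim\min(s,1)\|f\|_{W^{1,1}},\qquad
|\langle\upsilon_z,g\rangle|+|\langle\vartheta_{\gamma,z},g\rangle|\lesssim\min(1,s^{-d})\|g\|_{L^1\cap L^\infty}.\tag{10}
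$$
Since $\int_0^\infty\min(s,s^{-d})\,ds/s<\infty$, every integral in (3) converges absolutely and is continuous on $\mathcal S\times\mathcal S$. As $\mathcal D$ is dense in $\mathcal S$, Theorem 1 follows. ∎

## 4. Two parameters

Let $\Lambda$ be a continuous bilinear form on $\mathcal S(\mathbb R^{d_1}\times\mathbb R^{d_2})$, and fix $0\le k_1,k_2<D$. Write
$$
\Lambda(f_1,g_1;f_2,g_2)=\Lambda(f_1\otimes f_2,g_1\otimes g_2).
$$
The singular integral hypotheses of [DWW, §6.1] give the following two conditions.

**(S1)** For $i=1$ or $2$, freeze test functions $f_i,g_i\in\Psi_{(x_i,s_i)}^{k_i,\delta;1}$ supported in $B(x_i,s_i)$. Then $s_i^{d_i}\Lambda$ satisfies (W) and (K) in the other parameter.

**(S2)** When $f_i$ and $g_i$ have disjoint supports for both $i$, the form is given by a kernel $K(u_1,v_1;u_2,v_2)$ with $|L_1L_2K|\le w_1w_2$. Here each pair $(L_i,w_i)$ is chosen independently from the following options:

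- $L_i$ is the identity, and $w_i=|u_i-v_i|^{-d_i}$.
- $L_i$ takes $k_i$ derivatives in one of $u_i,v_i$ and then a difference in that variable of step $h_i$, where $|h_i|\le|u_i-v_i|/2$. In this case $w_i=|h_i|^\delta|u_i-v_i|^{-d_i-k_i-\delta}$.

The only further assumption in [DWW] is that the symbols of the full paraproducts lie in product BMO. This is not enough.

### 4.1. A counterexample

We use a classical lacunary operator; compare [St, Chapter VII]. Take $\theta\in\mathcal S(\mathbb R)$ with $\widehat\theta=1$ on $[-1,1]$, and set
$$
Tf(x)=\sum_{j\ge1}e^{i2^jx}(f*\theta_{2^{-j}})(x).
$$
One integration by parts in each term gives
$$
|\langle Tf,g\rangle|+|\langle Tg,f\rangle|\lesssim\|f\|_{W^{1,\infty}}\|g\|_{W^{1,1}}.\tag{11}
$$
The kernel $\sum_je^{i2^ju}2^j\theta(2^j(u-v))$ is $O(|u-v|^{-1})$, and its gradient is $O(|u-v|^{-2})$.

For $f,g$ as in (W), the $j$-th term of $\langle Tf,g\rangle$ is
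$$
O\big(s^{-1}\min\{2^js,(2^js)^{-\delta}\}\big).
$$
The first bound is a size estimate. The second follows by translating the integration variable by $\pi2^{-j}$ and using Hölder continuity. Thus a multiple of $T$ satisfies (W) and (K) with $k=0$.

However, $T$ is not bounded on $L^2$. If $0\ne f\in\mathcal S$ and $\widehat f$ is supported in $(-1,1)$, then the terms of $Tf=\sum_je^{i2^jx}f$ have disjoint spectra and equal norms.

Now consider $T\otimes I$ on $\mathbb R\times\mathbb R$, with $k_1=k_2=0$. Up to a constant it satisfies (S1), and its full kernel is zero. Its four product BMO symbols also vanish. Indeed, if $\psi\in\mathcal S(\mathbb R^2)$ has mean zero in each variable, then $\int\psi(\cdot,y)\eta(y/R)\,dy\to0$ in $\mathcal S(\mathbb R)$, and (11) applies.

So $T\otimes I$ satisfies all the hypotheses of the bi-parameter theorem in [DWW, §6]. The conclusion of that theorem implies $L^2$-boundedness, because all its model forms are bounded [DWW, §8]. The conclusion therefore fails for $T\otimes I$.

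The gap is in [DWW, Lemma 6.5]. There the BMO norm of a partial symbol is tested against individual wavelets, which controls only its $\dot B^0_{\infty,\infty}$ norm. A condition like the diagonal BMO hypothesis of Martikainen [Ma] has to be kept. This does not affect Theorem 1.

### 4.2. The corrected theorem

Fix $0<\varepsilon\le\delta$ with $\varepsilon<1$. Definition (4) and Lemmas 2–5 hold with the same proofs for forms with values in a Banach space $X$. Absolute values become norms and integrals become Bochner integrals. The resulting space $\mathcal L(X)$ is complete, and its subspaces $\mathcal L_j(X)$ are closed, by (5).

Lemma 4 defines bounded linear operators on $\mathcal L(X)$ by
$$
\mathsf R_{-1}=I,\qquad\mathsf P_j=E_j\mathsf R_{j-1},\qquad\mathsf R_j=\mathsf R_{j-1}-\mathsf P_j\qquad(0\le j\le k).
$$
Thus $\mathsf P_j$ extracts the paraproducts of order $j$, and the remainder $\mathsf R_j$ maps into $\mathcal L_j(X)$. For $j>k$, put $\mathsf P_j=0$ and $\mathsf R_j=\mathsf R_k$. By their formulas, these operators commute with every bounded linear map applied to the values of the form.

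Superscripts $1,2$ will indicate the parameter. The spaces $\mathcal L^1(\mathcal L^2)$ and $\mathcal L^2(\mathcal L^1)$ coincide. In both, membership means that on two pairs of bumps the form is bounded by a constant times the product of the two right sides of (4).

Conditions (S1) and (S2) put $\Lambda$ in this space. If the bumps are close in one parameter, use (S1) there and Lemma 1 in the other parameter. If both pairs are separated, use (S2), subtracting a Taylor polynomial in each parameter that has a bump in $\mathcal D_0$. The integral form of each Taylor remainder averages exactly the differences appearing in (S2).

The operators $\mathsf P^2_l,\mathsf R^2_l$ act on the values of a form in $\mathcal L^1(\mathcal L^2)$. They therefore commute with $\mathsf P^1_j,\mathsf R^1_j$. We make two assumptions on symbols.

**(F)** Let $|\gamma_1|=|\gamma_2|=j\le\min(k_1,k_2)$, and put $\Theta=\mathsf R^1_{j-1}\mathsf R^2_{j-1}\Lambda$. There is a function $b$ in product BMO such that
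$$
\Theta(y_1^{\gamma_1},\psi_1;y_2^{\gamma_2},\psi_2)=\langle b,\partial^{-\gamma_1}\psi_1\otimes\partial^{-\gamma_2}\psi_2\rangle\qquad(\psi_i\in\mathcal D_0).
$$
The same holds for the full transpose and the two partial transposes of $\Theta$.

**(H)** For $|\gamma|\le k_1$ there are $B_\gamma,B_\gamma^\star\in\mathcal L^2(\mathrm{BMO}(\mathbb R^{d_1}))$ such that each frozen form $\Lambda(\cdot,\cdot;f_2,g_2)$ satisfies (P), with symbols $B_\gamma(f_2,g_2)$ and $B_\gamma^\star(f_2,g_2)$. The same holds with the parameters exchanged.

The order of the two polynomial limits in (F) is immaterial, since (6) becomes an absolutely convergent double series.

For $j=0$, condition (F) is the hypothesis of [DWW]. For $j>0$ it tests the form left after the lower-order terms are removed, as in [DWW], but we define those terms through $\mathsf P_j^i$ and $\mathsf R_j^i$.

Condition (H) is the added hypothesis. For $k_1=k_2=0$ it holds under Journé's assumptions [J]. Those assumptions give (4) for the frozen forms in the Calderón–Zygmund operator norm, which controls the BMO norms of their symbols.

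For $z=(x,s)$ and $\zeta=(\xi,\sigma)$, write
$$
[z,\zeta]_\lambda=\frac{\min(s,\sigma)^\lambda}{\max(s,\sigma,|x-\xi|)^{d+\lambda}} .
$$
Let $\langle\cdot,\cdot\rangle_2$ denote the pairing in the second variable.

**Theorem 2.** *Assume (S1), (S2), (F) and (H). On Schwartz functions, $\Lambda(f,g)$ is the sum of the following absolutely convergent terms.*

*(a) One wavelet form*
$$
\iint\langle f,\varphi_{z_1}\otimes\varphi_{z_2}\rangle\langle\upsilon_{z_1,z_2},g\rangle\,d\mu(z_1)\,d\mu(z_2).
$$
*The function $\upsilon_{z_1,z_2}$ has vanishing moments of order at most $k_i$ in the $i$-th variable. After rescaling each $z_i$ to $(0,1)$, its derivatives of order at most $(k_1,k_2)$ and their local $\varepsilon$-Hölder quotients are bounded by $C\prod_i\langle y_i\rangle^{-d_i-k_i-\varepsilon}$.*

*(b) For $|\gamma_1|=|\gamma_2|\le\min(k_1,k_2)$, the full paraproduct*
$$
\iint\langle b,\varphi_{\gamma_1,z_1}\otimes\varphi_{\gamma_2,z_2}\rangle\langle f,\vartheta_{\gamma_1,z_1}\otimes\vartheta_{\gamma_2,z_2}\rangle\langle\varphi_{z_1}\otimes\varphi_{z_2},g\rangle\,d\mu(z_1)\,d\mu(z_2)
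$$
*and its three transposed analogues, with the symbols from (F).*

*(c) For $|\gamma|\le k_1$ and $l=\min(|\gamma|,k_2)$, a half paraproduct*
$$
\iint\Pi_{\mathbf a(z_2,\zeta_2),\gamma}\big(\langle f,\varphi_{z_2}\rangle_2,\langle g,\varphi_{\zeta_2}\rangle_2\big)\,[z_2,\zeta_2]_{l+\varepsilon}\,d\mu(z_2)\,d\mu(\zeta_2)
$$
*and a transposed analogue, together with the corresponding terms with the parameters exchanged. Each symbol $\mathbf a$ is a bounded continuous BMO-valued function.*

These are the model forms of [DWW]. The integer $l$ is left implicit in the statement there, and our value is the one produced in [DWW, §7].

*Proof.* Expand $\mathsf R^1_{j-1}\mathsf R^2_{j-1}=(\mathsf P_j^1+\mathsf R_j^1)(\mathsf P_j^2+\mathsf R_j^2)$ and telescope in $j$. This gives the finite sum
$$
\Lambda=\mathsf R^1_{k_1}\mathsf R^2_{k_2}\Lambda+\sum_{j\ge0}\big(\mathsf P^1_j\mathsf P^2_j+\mathsf P^1_j\mathsf R^2_j+\mathsf R^1_j\mathsf P^2_j\big)\Lambda .
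$$
We first identify the terms on tensor products of test functions.

*The wavelet form.* The form $\Theta=\mathsf R^1_{k_1}\mathsf R^2_{k_2}\Lambda$ belongs to $\mathcal L^1_{k_1}(X)$, where $X=\mathcal L^2_{k_2}$. Lemma 5 gives an $X$-valued wavelet $U_{z_1}(y_1)$. In the second parameter, the same lemma gives a bounded linear map $V_{z_2}$ from $X$ to the Banach space with unit ball $\Psi_{z_2}^{k_2,\varepsilon;0}$. Put
$$
\upsilon_{z_1,z_2}(y_1,\cdot)=V_{z_2}\big[U_{z_1}(y_1)\big].
$$
This is a wavelet in $y_1$ with values in the space of wavelets in $y_2$, so it has the bounds and vanishing moments in (a). By construction,
$$
\Theta(\varphi_{z_1},g_1;\varphi_{z_2},g_2)=\langle\upsilon_{z_1,z_2},g_1\otimes g_2\rangle .
$$
Lemma 2 and (10), applied in each parameter, give (a).

*The full paraproducts.* By the formula for $E_j$, the form $\mathsf P_j^1\mathsf P_j^2\Lambda$ is a sum of double paraproducts. Their coefficients are the bounded functions
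$$
(s_1s_2)^{-j}\big(\mathsf R^1_{j-1}\mathsf R^2_{j-1}\Lambda\big)(y_1^{\gamma_1},\varphi_{z_1};y_2^{\gamma_2},\varphi_{z_2})
$$
and their three transposed analogues. By (F), these are the coefficients in (b). Absolute convergence follows from (10).

*The half paraproducts.* Let $j\le k_1$ and $l=\min(j,k_2)$, so that $\mathsf P^1_j\mathsf R^2_j\Lambda=\mathsf R^2_l\mathsf P^1_j\Lambda$. By (H), this is a sum of paraproducts in the first parameter with symbols $B(f_2,g_2)$. Here $B$ is $\mathsf R_l^2B_\gamma$ or $\mathsf R_l^2B_\gamma^\star$ with $|\gamma|=j$, so $B\in\mathcal L^2_l(\mathrm{BMO})$.

Inequality (4) remains true when $\nu$ is lowered to $l+\varepsilon$. Hence (9) applies to $B$ and its transpose, with $l$ in place of $k$. After rescaling, it says that the continuous function
$$
\mathbf a(z_2,\zeta_2)=B(\varphi_{z_2},\varphi_{\zeta_2})\big/[z_2,\zeta_2]_{l+\varepsilon}
$$
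is bounded in BMO. Lemma 2, applied in each argument of $B$, gives
$$
B(f_2,g_2)=\iint\mathbf a(z_2,\zeta_2)\,[z_2,\zeta_2]_{l+\varepsilon}\,\langle f_2,\varphi_{z_2}\rangle\langle g_2,\varphi_{\zeta_2}\rangle\,d\mu(z_2)\,d\mu(\zeta_2).
$$
The integral of the norm of the integrand is $O(\|f_2\|_2\|g_2\|_2)$. This follows from the Cauchy–Schwarz inequality, because $\int[z,\zeta]_{l+\varepsilon}\,d\mu(\zeta)\lesssim1$ and, by Plancherel's theorem, $\int|\langle h,\varphi_z\rangle|^2\,d\mu(z)=\|h\|_2^2$. Inserting this formula into the paraproduct and using (10) gives (c). The terms $\mathsf R^1_j\mathsf P^2_j\Lambda$ are symmetric.

Finally, each integral above, taken with absolute values, is bounded by a product of Schwartz seminorms of $f_1,g_1,f_2,g_2$. A partition of unity and Fourier series write every Schwartz function as a rapidly convergent sum of tensor products of test functions. The identity and its absolute convergence therefore extend to all Schwartz $f$ and $g$. ∎
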